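# A short local proof of the dimension theorem for Kottwitz–Viehmann varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi proved that Kottwitz–Viehmann varieties are equidimensional and computed their dimension, using the Vinberg monoid and a global Hitchin-type fibration. We give a short local proof of the full theorem. The dimension at any point equals the expected dimension plus the excess dimension of a fibre of a morphism between two irreducible varieties. The excess is nonnegative by Krull's theorem. By Chevalley's semicontinuity theorem it is bounded by the excess for a split element, which is zero.

## 1. Introduction

Let $k$ be an algebraically closed field, $F=k((\varpi))$ and $\mathcal O=k[[\varpi]]$. Let $G$ be a connected reductive group over $k$, with maximal torus $T$ of dimension $r$, Borel subgroup $TU$ and Weyl group $W$. Let $\rho$ be half the sum of the positive roots. Assume that $\operatorname{char}k$ is zero or does not divide $|W|$.

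Put $K=G(\mathcal O)$ and $\mathrm{Gr}=G(F)/K$. For a dominant coweight $\lambda$ put $\Omega^\lambda=K\varpi^\lambda K$, and let $\Omega^{\le\lambda}$ be the union of the $\Omega^\mu$ over dominant $\mu\le\lambda$. For regular semisimple $\gamma\in G(F)$, the *Kottwitz–Viehmann varieties* [KV] are the reduced ind-schemes
$$X_\gamma^\lambda=\{gK: g^{-1}\gamma g\in\Omega^\lambda\},\qquad X_\gamma^{\le\lambda}=\{gK: g^{-1}\gamma g\in\Omega^{\le\lambda}\}.$$
The second is closed in $\mathrm{Gr}$, and the first is open in the second.

Let $H$ be the connected centralizer of $\gamma$, a maximal $F$-torus, and let $\mathfrak h\subset\mathfrak g$ be the Lie algebras of $H$ and $G$ over $F$. Put
$$d(\gamma)=\operatorname{val}\det(1-\operatorname{Ad}\gamma\mid\mathfrak g/\mathfrak h),\qquad c(\gamma)=r-\operatorname{rank}_FH,$$
$$\delta(\gamma,\lambda)=\langle\rho,\lambda\rangle+\tfrac12\big(d(\gamma)-c(\gamma)\big).$$

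**Theorem 1** ([Chi, Theorem 1.2.1]). *Both $X_\gamma^\lambda$ and $X_\gamma^{\le\lambda}$ are $k$-schemes locally of finite type. Every irreducible component of either has dimension $\delta(\gamma,\lambda)$.*

### Previous proofs

The Lie algebra analogue is due to Kazhdan–Lusztig [KL] and Bezrukavnikov [Be]. Bouthier [Bo] and Bouthier–Chi [BC] treated semisimple simply connected groups, and Chi [Chi] proved Theorem 1.

Chi first computes the dimension of a regular locus, using the Vinberg monoid and its regular centralizer. This locus need not be dense, so he passes to the Hitchin–Frenkel–Ngô fibration on a projective curve. There he needs a product formula, properness over the anisotropic locus, approximation of local data by global data, a transversality theorem and the Cohen–Macaulay property of Schubert varieties. Wang [Wa] and Ong [On] also work with multiplicative Hitchin fibrations.

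Chi asked for a local argument [Chi, Remark 1.2.3]. He [He1] gave one for the dimension formula, valid also for nonsplit groups and in mixed characteristic. It uses Deligne–Lusztig reduction and a Hodge–Newton decomposition, and takes as input the dimension formulas for both affine Deligne–Lusztig varieties and affine Springer fibres. That comparison determines the largest dimension of a component, and its sequels [He2, Sh] count the components of that dimension. To my knowledge, all previous proofs of equidimensionality for general $\lambda$ are global.

### What is new

We prove both the formula and equidimensionality by one local argument. The fundamental characters, rescaled and reduced modulo $\varpi^n$, map a finite-dimensional quotient of $\Omega^{\le\lambda}$ to $\mathbb A^{nr}$. For $\gamma\in\Omega^{\le\lambda}$, let $\varepsilon_n(\gamma,\lambda)\ge0$ be the excess dimension at $\gamma$ of the fibre through $\gamma$. Let $o$ be the base point of $\mathrm{Gr}$. There are two main steps.

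- For large $n$, $\dim_oX_\gamma^{\le\lambda}=\delta(\gamma,\lambda)+\varepsilon_n(\gamma,\lambda)$ (Proposition 5).
- For $\gamma\in\Omega^\lambda$, substituting $\varpi^e$ for $\varpi$ cannot decrease the excess (Proposition 6).

A suitable substitution makes $\gamma$ split, and the split case is a triangular system of equations.

The proof uses no monoid, regular centralizer, regular locus, global curve or affine Deligne–Lusztig variety. It does not assume the theorems of Kazhdan–Lusztig and Bezrukavnikov, whose group version is the case $\lambda=0$. Apart from foundational facts, its only input is the Mirković–Vilonen dimension formula, which Chi also uses. It does require equal characteristic.

Several ideas are borrowed. The family $s\varpi+(1-s)\varpi^e$ appears in [Chi, §5.2], where it is placed in a Hitchin base so that semicontinuity for proper maps applies. We use semicontinuity on the source, which needs no properness. Section 3 streamlines arguments of [KL, GHKR, Chi]. The rescaled characters are coordinates of the extended Steinberg map of [Bo], and the calculation producing $c(\gamma)/2$ follows [Be]. Proposition 5 is a dimension-counting form of the Weyl integration formula, in the spirit of [GKM]. For Lie algebras and for $\lambda=0$, jets of the adjoint quotient are studied together with affine Springer fibres in [BKV1, BKV2].

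## 2. Conventions and standard facts

Varieties are reduced and of finite type, but may be reducible. A subset of $G(F)$ is *bounded* if each regular function on $G$ has bounded pole order on it. For $\mathcal O$-lattices in one vector space, put
$$[L:L']=\dim_kL/(L\cap L')-\dim_kL'/(L\cap L').$$
Write $\mathcal O_m=\mathcal O/\varpi^m$ and $K_m=\ker(K\to G(\mathcal O_m))$.

**(F1) The affine Grassmannian** [Zhu]. The Schubert variety $\mathrm{Gr}^{\le\lambda}=\Omega^{\le\lambda}/K$ is irreducible and projective of dimension $\langle2\rho,\lambda\rangle$. We have $\pi_0(\mathrm{Gr})=\pi_1(G)$ and the Iwasawa decomposition $G(F)=T(F)U(F)K$. The map $G(F)\to\mathrm{Gr}$ has Zariski local sections. Hence $G(F)/K_m\to\mathrm{Gr}$ is a locally trivial bundle whose fibre $G(\mathcal O_m)$ is irreducible of dimension $m\dim G$.

**(F2) Mirković–Vilonen** ([MV, Theorem 3.2]; see [Zhu, §5.3]). Let $S_\mu=U(F)\varpi^\mu K/K$. If $S_\mu\cap\mathrm{Gr}^{\le\lambda}$ is nonempty, it has pure dimension $\langle\rho,\lambda+\mu\rangle$.

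**(F3) Fibre dimension.** For a morphism of varieties $f:P\to Z$ and a closed point $p$,
$$\dim_pf^{-1}(f(p))\ \ge\ \dim_pP-\dim_{f(p)}Z.$$
Equality holds if $f$ is open [EGA, 14.2.1]. For every $f$, the left side is upper semicontinuous in $p$ [EGA, 13.1.3].

**(F4) The inverse function theorem.** *Analytic* means given by convergent power series over $F$. An analytic map with invertible differential has a local analytic inverse. We also use the following form of this fact.

Let $\mathcal G$ be a smooth affine $\mathcal O$-group scheme and put $\mathcal G_j=\ker(\mathcal G(\mathcal O)\to\mathcal G(\mathcal O_j))$. Let $\phi$ be an analytic map from a neighbourhood of $0$ in an $F$-vector space to $\mathcal G(F)$, with $\phi(0)=1$ and with invertible differential $D\phi$ at $0$. Put $N=(D\phi)^{-1}(\operatorname{Lie}\mathcal G)$. Then for all large $j$, the map $\phi$ is a bijection $\varpi^jN\to\mathcal G_j$, and it induces isomorphisms of varieties
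$$\varpi^jN/\varpi^mN\ \cong\ \mathcal G_j/\mathcal G_m\qquad(m\ge j).$$
Indeed, in formal coordinates along the identity section, $\varpi^{-j}\phi(\varpi^jx)=x+\varpi\psi(x)$, where $\psi$ has integral coefficients tending to zero. Such a map is inverted by successive approximation.

**The torus $H$.** The Galois group of $F$ acts on $X_*(H)$ through a subgroup of $W$. By the assumption on the characteristic, $H$ therefore splits over a field $F'=k((t))$ with $t^e=\varpi$ and $e$ invertible in $k$. Put $\mathcal O'=k[[t]]$ and $\Gamma=\operatorname{Gal}(F'/F)=\langle\sigma\rangle$.

Let $\mathcal H$ be the $\Gamma$-fixed subscheme of the Weil restriction of $X_*(H)\otimes\mathbb G_m$ from $\mathcal O'$ to $\mathcal O$. Fixed points of a finite group of invertible order on a smooth scheme are smooth [Ed, Proposition 3.4]. So $\mathcal H$ is a smooth model of $H$, with
$$\mathcal H(\mathcal O)=(X_*(H)\otimes\mathcal O'^\times)^\Gamma,\qquad \mathfrak h_0:=\operatorname{Lie}\mathcal H=(X_*(H)\otimes\mathcal O')^\Gamma .$$
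The valuation embeds $H(F)/\mathcal H(\mathcal O)$ in $X_*(H)$. Thus a bounded subset of $H(F)$ meets only finitely many cosets of $\mathcal H(\mathcal O)$.

From now on we abbreviate $\Omega=\Omega^{\le\lambda}$ and $X=X_\gamma^{\le\lambda}$.

## 3. Finiteness and the split case

Order the positive roots by height, and write $u\in U$ as a product of root group elements with coordinates $u_\alpha$. For $b\in U$ and $\tau\in T$, the commutator relations give
$$(b^{-1}u)_\alpha=u_\alpha+\cdots,\qquad (b^{-1}u^{-1}\tau u\tau^{-1})_\alpha=(\alpha(\tau)-1)\,u_\alpha+\cdots. \tag{1}$$
The dots are polynomials in the $u_\beta$ of smaller height, with coefficients regular in $(b,\tau)$. Induction on the height gives the following consequence.

$(*)$ *If $\tau\in T(F)$ and $u^{-1}\tau u$ stay in bounded sets, and each $\operatorname{val}(\alpha(\tau)-1)$ is bounded above, then $u\in U(F)$ stays in a bounded set.*

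**Lemma 2.** *(a) $X$ is a scheme locally of finite type.*

*(b) There is an integer $j$ such that, for all $h\in H(F)\cap K_j$ and $g\in G(F)$,*
$$g^{-1}\gamma hg\in\Omega\iff g^{-1}\gamma g\in\Omega .$$
*The same $j$ works when $k$ is replaced by any algebraically closed extension.*

*Proof.* Take $j$ so large that $\operatorname{val}(\alpha(\gamma h)-1)=\operatorname{val}(\alpha(\gamma)-1)$ for all roots $\alpha$ of $H$ and all $h\in H(F)\cap K_j$. Put $\Lambda=\{\varpi^\nu:\nu\in X_*(H)^\Gamma\}\subset H(F)$. We claim that there is a bounded set $C\subset G(F)$ such that, for these $h$,
$$g^{-1}\gamma hg\in\Omega\ \Longrightarrow\ g\in\Lambda C. \tag{2}$$

Fix $g_1\in G(F')$ with $H=g_1Tg_1^{-1}$. The Iwasawa decomposition over $F'$ gives $g=t^\nu g_1u\kappa$, with $\nu\in X_*(H)$, $u\in U(F')$ and $\kappa\in G(\mathcal O')$. Apply $(*)$ over $F'$ to $\tau=g_1^{-1}\gamma hg_1$. It shows that $u$, and hence $b=g_1u\kappa$, stays bounded.

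Since $\sigma(g)=g$, the element $\sigma(t^\nu)^{-1}t^\nu=\sigma(b)b^{-1}$ stays bounded. So $\nu-\sigma\nu$ lies in a finite set. Hence $\nu$ lies in finitely many cosets of $X_*(H)^\Gamma$, and therefore in finitely many cosets of $eX_*(H)^\Gamma$. This proves (2).

By (2), $X$ is the union of the $\Lambda$-translates of one projective subvariety. Any bounded set meets only finitely many of these translates. Removing the translates that miss a given point therefore leaves an open neighbourhood of finite type. This proves (a).

Enlarge $j$ so that $b^{-1}K_jb\subset K$ for all $b\in C$. If either condition in (b) holds, then $g\in\Lambda C$, so $g^{-1}hg\in K$. Since $\Omega K=\Omega$, the other condition holds too. All bounds used are bounds on pole orders that do not change when $k$ is extended. ∎

**Lemma 3.** *If $H$ is split and $X\neq\varnothing$, then $\dim X=\delta(\gamma,\lambda)$.*

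*Proof.* After conjugation, $\gamma\in\varpi^\mu T(\mathcal O)$ for some $\mu$. Put $X_0=X\cap S_0$. Then $X$ is the locally finite disjoint union of the locally closed sets $\varpi^\nu X_0$, for $\nu\in X_*(T)$. So $\dim X=\dim X_0$.

For $\alpha>0$ put $n_\alpha=\operatorname{val}(1-\alpha(\gamma)^{-1})$, and fix $N\ge0$ with all $N+n_\alpha\ge0$. Let $E$ be the set of $u\in U(F)$ such that $u^{-1}\gamma u\in\Omega$ and every $u_\alpha$ is a Laurent polynomial of degree less than $N$. By $(*)$, $E$ is a closed subset of a finite-dimensional affine space. Consider the morphisms
$$X_0\xleftarrow{\ p\ }E\xrightarrow{\ q\ }S_\mu\cap\mathrm{Gr}^{\le\lambda},\qquad p(u)=uK,\quad q(u)=u^{-1}\gamma uK .$$
Points of the two targets have the forms $bK$ and $b\gamma K$, with $b\in U(F)$. The corresponding fibres are given, respectively, by
$$(b^{-1}u)_\alpha\in\mathcal O\quad(\alpha>0),\qquad\qquad (b^{-1}u^{-1}\gamma u\gamma^{-1})_\alpha\in\alpha(\gamma)\mathcal O\quad(\alpha>0).$$
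Either system already implies $u^{-1}\gamma u\in\Omega$.

Suppose the coordinates of smaller height have been chosen. By (1), the first system prescribes $u_\alpha$ modulo $\mathcal O$, leaving $N$ coefficients free. The second prescribes $u_\alpha$ modulo $\varpi^{-n_\alpha}\mathcal O$, leaving $N+n_\alpha$ coefficients free. So $p$ and $q$ are surjective, and their fibres are affine spaces of dimensions $\sum_{\alpha>0} N$ and $\sum_{\alpha>0}(N+n_\alpha)$. By (F2),
$$\dim X_0=\langle\rho,\lambda+\mu\rangle+\sum_{\alpha>0}n_\alpha .$$
Finally, $\operatorname{val}(1-\alpha(\gamma))=n_\alpha+\langle\alpha,\mu\rangle$ gives $d(\gamma)/2=\langle\rho,\mu\rangle+\sum n_\alpha$, and $c(\gamma)=0$. ∎

## 4. The fundamental characters

### Reduction to a simply connected derived group

Choose a central extension $\tilde G\to G$ by a torus such that the derived group of $\tilde G$ is simply connected. We may suppose $X\ne\varnothing$ and, after conjugation, $\gamma\in\Omega$. Lift $\lambda$ to $\tilde\lambda$, and lift $\gamma$ to $\tilde\gamma\in\Omega^{\le\tilde\lambda}$. This does not change $\delta$.

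The map $\mathrm{Gr}_{\tilde G}\to\mathrm{Gr}_G$ is surjective. Its fibres are the orbits of the cocharacter lattice of the central torus, and this lattice is the kernel of $\pi_1(\tilde G)\to\pi_1(G)$. So each connected component maps bijectively onto a connected component, matching Schubert cells and Schubert varieties. By properness these bijections are homeomorphisms.

All conjugates of $\tilde\gamma$ have the same class in $\pi_1(\tilde G)$. Hence $X_{\tilde\gamma}^{\tilde\lambda}$ and $X_{\tilde\gamma}^{\le\tilde\lambda}$ are the preimages of $X_\gamma^\lambda$ and $X_\gamma^{\le\lambda}$, and local dimensions agree. *We therefore assume from now on that the derived group of $G$ is simply connected.*

### Characters and conjugacy

Choose a basis $\omega_1,\dots,\omega_r$ of $X^*(T)$ consisting of lifts of the fundamental weights and a basis of the character group of $G$. Put $\omega=\sum\omega_i$, so that $\omega-\rho$ is $W$-invariant. Let $\chi_i$ be the character of the irreducible representation $V_i$ of highest weight $\omega_i$, and put $\chi=(\chi_1,\dots,\chi_r):G\to\mathbb A^r$.

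**(F5) Steinberg** ([St1, §6], [St2, §8]). Over an algebraically closed field, the centralizer of a regular semisimple element is a maximal torus, and its conjugacy class is a whole fibre of $\chi$.

The Jacobian of $\chi|_T$ with respect to the forms $\mathrm d\log\omega_i$ is given by the classical formula
$$J(\tau)=\omega(\tau)\prod_{\alpha>0}\big(1-\alpha(\tau)^{-1}\big). \tag{3}$$
Indeed, computed in $\mathbb Z[X^*(T)]$, the Jacobian is $W$-anti-invariant and equals $\omega$ plus lower terms. No weight below $\omega$ is strictly dominant. So it is the alternating sum over the orbit of $\omega$, and (3) is Weyl's denominator formula.

Let $H^{\mathrm{rs}}\subset H$ be the regular semisimple locus. The morphism
$$(H\backslash G)\times H^{\mathrm{rs}}\longrightarrow G\times_{\mathbb A^r}H^{\mathrm{rs}},\qquad (g,y)\mapsto(g^{-1}yg,\,y) \tag{4}$$
is bijective on geometric points by (F5). The source is étale over $G$, because $1-\operatorname{Ad}y$ is invertible on $\mathfrak g/\mathfrak h$. The target is étale over $G$ by (3). Hence (4) is an isomorphism.

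### The excess

Let $w_0$ be the longest element of $W$, and put $m_i=\langle w_0\omega_i,\lambda\rangle$. For dominant $\mu\le\lambda$, every weight of $V_i$ pairs with $\mu$ to at least $m_i$. So for $x\in\Omega$, the operator $\varpi^{-m_i}x$ on $V_i\otimes F$ is integral. Thus
$$\chi^\lambda=(\varpi^{-m_1}\chi_1,\dots,\varpi^{-m_r}\chi_r)$$
maps $\Omega$ to $\mathcal O^r$, and for $l\ge n$ it induces a morphism $\Omega/K_l\to\mathcal O_n^r=\mathbb A^{nr}$. By (F1), the source is irreducible of dimension $\langle2\rho,\lambda\rangle+l\dim G$.

For $\gamma\in\Omega$, let $Z\subset\Omega/K_l$ be the reduced fibre through $\gamma$. Define the *excess* $\varepsilon_n(\gamma,\lambda)$ by
$$\dim_\gamma Z=\langle2\rho,\lambda\rangle+l\dim G-nr+\varepsilon_n(\gamma,\lambda). \tag{5}$$
It does not depend on $l$, and $\varepsilon_n(\gamma,\lambda)\ge0$ by (F3).

**Lemma 4.** *Let $\gamma\in\Omega$ be regular semisimple, and let $A:\mathfrak h\to F^r$ be the differential at $1$ of $h\mapsto\chi^\lambda(\gamma h)$. Then $A$ is invertible, and*
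$$[\mathcal O^r:A\mathfrak h_0]=\langle\rho,\lambda\rangle+\tfrac12\big(d(\gamma)+c(\gamma)\big).$$

*Proof.* Conjugate $\gamma$ over $F'$ to $\tau\in T(F')$, and normalize $\operatorname{val}\varpi=1$. By (3),
$$J(\tau)^2=\pm(2\omega-2\rho)(\tau)\prod_{\text{all roots }\alpha}(1-\alpha(\tau)).$$
Here $2\omega-2\rho$ is a character of $G$, and its valuation on $\Omega$ is $\langle2\omega-2\rho,\lambda\rangle$. Also $\sum m_i=\langle w_0\omega,\lambda\rangle=\langle\omega-2\rho,\lambda\rangle$. So, in a basis of $X_*(H)\otimes\mathcal O'$, the determinant of $A$ has valuation
$$\operatorname{val}J(\tau)-\sum m_i=\langle\rho,\lambda\rangle+d(\gamma)/2 .$$

It remains to change to a basis of $\mathfrak h_0$. Write $\sigma t=\zeta t$, and choose a basis $v_i$ of $X_*(H)\otimes k$ with $\sigma v_i=\zeta^{-a_i}v_i$ and $0\le a_i<e$. The vectors $t^{a_i}v_i$ form an $\mathcal O$-basis of $\mathfrak h_0$, so the change of basis adds $\sum a_i/e$ to the valuation.

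The characteristic polynomial of $\sigma$ on $X_*(H)$ is a product of cyclotomic polynomials of orders invertible in $k$. Hence exactly $c(\gamma)$ of the $a_i$ are nonzero, and their multiset is stable under $a\mapsto e-a$. So $\sum a_i/e=c(\gamma)/2$. ∎

## 5. Local dimension and excess

**Proposition 5.** *Let $\gamma\in\Omega$ be regular semisimple. For all sufficiently large $n$,*
$$\dim_oX=\delta(\gamma,\lambda)+\varepsilon_n(\gamma,\lambda).$$

*Proof.* We use conjugation to construct an open morphism to $Z$, and then compute one of its fibres.

**Step 1: coordinates.** Put $\mathfrak g_0=\operatorname{Lie}(G)\otimes_k\mathcal O$ and $\mathfrak h_1=\mathfrak h\cap\mathfrak g_0$. Choose a complement $\mathfrak q$ to $\mathfrak h$ in $\mathfrak g$ with $\mathfrak g_0=\mathfrak h_1\oplus(\mathfrak q\cap\mathfrak g_0)$.

Since $A$ is invertible, there is an analytic map $\eta$ from a neighbourhood of $0$ in $\mathfrak h$ to $H(F)$, with $\eta(0)=1$ and $D\eta=\mathrm{id}$, such that
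$$\chi^\lambda(\gamma\eta(v))=\chi^\lambda(\gamma)+Av. \tag{6}$$
Choose any analytic map $\theta$ from a neighbourhood of $0$ in $\mathfrak q$ to $G(F)$, with $\theta(0)=1$ and $D\theta$ the inclusion. Near $0$ in $\mathfrak g=\mathfrak h\oplus\mathfrak q$, define
$$\phi_1(v,w)=\eta(v)\theta(w),\qquad \phi_2(v,w)=\gamma^{-1}\theta(w)^{-1}\gamma\eta(v)\theta(w).$$
Then $D\phi_1=\mathrm{id}$ and $D\phi_2(v,w)=v+(1-\operatorname{Ad}\gamma^{-1})w$. In particular, $\operatorname{val}\det D\phi_2=d(\gamma)$.

Fix an open neighbourhood $Y$ of $o$ in $X$ of finite type. Its preimage $\tilde Y\subset G(F)$ is bounded. Choose integers $0\ll n\ll l\ll m$, in this order, and put
$$L=A^{-1}(\varpi^n\mathcal O^r),\qquad M=(D\phi_2)^{-1}(\varpi^l\mathfrak g_0).$$
We then have $\varpi^m\mathfrak g_0\subset M\subset L\oplus\mathfrak q$.

In a basis of $L$, the coefficients of the series $\eta$ tend to zero, and the nonconstant ones are as small as we wish once $n$ is large. So for any $k$-algebra $R$ we may evaluate $\eta$ at $v\in L\otimes_{\mathcal O}R[[\varpi]]$. For these $v$, identity (6) holds, $\gamma\eta(v)$ lies in $H^{\mathrm{rs}}(R((\varpi)))$, and $\eta(v)\equiv1\bmod\varpi^j$, with $j$ as in Lemma 2(b).

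**Step 2: the morphism.** Define
$$\pi:\ P=\tilde Y/K_m\times L/\varpi^m\mathfrak h_1\longrightarrow Z,\qquad \pi(g,v)=g^{-1}\gamma\eta(v)g\,K_l .$$
The values lie in $Z$ by Lemma 2(b) and (6). Changing representatives changes $g$ and $\eta(v)$ by elements of $K_m$, by (F4) for $\phi_1$. Since $\tilde Y$ is bounded and $m\gg l$, this does not change the value. So $\pi$ is a well-defined morphism of varieties.

**Step 3: $\pi$ is open.** Put $R=k[[s]]$. It suffices to lift every arc $\operatorname{Spec}R\to Z$ through any prescribed point of $P$ above its centre. Indeed, if the constructible image of an open set were not open, some arc would have its centre in that image and its generic point outside it.

Let $(g_0,v_0)\in\tilde Y\times L$ represent the prescribed point. Represent the arc by $x\in G(R((\varpi)))$ with $x|_{s=0}=g_0^{-1}\gamma\eta(v_0)g_0$. Since the arc lies in $Z$, the vector
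$$v=A^{-1}\big(\chi^\lambda(x)-\chi^\lambda(\gamma)\big)$$
belongs to $L\otimes_{\mathcal O}R[[\varpi]]$. By (6), $v|_{s=0}=v_0$ and $\chi(x)=\chi(\gamma\eta(v))$. By (4), the solutions $g$ of
$$g^{-1}\gamma\eta(v)g=x$$
form an $H$-torsor over $R((\varpi))$.

The ring $R((t))=k[[s,t]][1/t]$ is factorial and splits $H$, so there is a solution over $R((t))$. After multiplying it by an element of $H(F')$, we may assume $g|_{s=0}=g_0$. The solutions with this initial value form a principal homogeneous space under
$$\ker\big(H(R((t)))\to H(F')\big)=X_*(H)\otimes\big(1+s\,k[[s,t]]\big),$$
with a compatible action of $\Gamma$. This group is uniquely divisible by $e=|\Gamma|$, so its first $\Gamma$-cohomology vanishes. Hence there is a $\Gamma$-fixed solution, that is, a solution $g\in G(R((\varpi)))$ with $g|_{s=0}=g_0$.

Lemma 2(b), over an algebraic closure of $k((s))$, shows that the arc $gK$ lies in $X$. It lies in $Y$ because its centre does. So $(g,v)$ is the required lift.

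**Step 4: the fibre over $\gamma K_l$.** By (F4) for $\phi_2$,
$$\gamma K_l=\{\theta(w)^{-1}\gamma\eta(v')\theta(w):(v',w)\in M\}.$$
If $g^{-1}\gamma\eta(v)g$ is such an element, then $v=v'$ by (6), and $g\in H(F)\theta(w)$ by (F5). So the fibre consists of the classes of the pairs
$$(h\theta(w),\,v),\qquad h\in H(F),\quad(v,w)\in M,$$
for which $h\theta(w)K\in Y$. This last condition is open, since all the points $h\theta(w)K$ lie in $X$ by Lemma 2(b).

By (F4) for $\phi_1$, we have $H(F)\cap K_m=\eta(\varpi^m\mathfrak h_1)$. Moreover, two of the pairs above have the same class exactly when
$$h^{-1}h'\in K_m\quad\text{and}\quad(v,w)\equiv(v',w')\bmod\varpi^m\mathfrak g_0 .$$
For the nontrivial direction, suppose $h\theta(w)K_m=h'\theta(w')K_m$. Then $h^{-1}h'$ is close to $1$, so it equals $\eta(v'')$ with $v''$ small. The equality $\phi_1(v'',w')K_m=\phi_1(0,w)K_m$ then gives $(v'',w'-w)\in\varpi^m\mathfrak g_0$.

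By (F4) for $\eta$ and $\mathcal H$, the quotient $Q=\mathcal H(\mathcal O)/(H(F)\cap K_m)$ is an algebraic group of dimension $[\mathfrak h_0:\varpi^m\mathfrak h_1]$. As $\tilde Y$ is bounded, only finitely many cosets $h\mathcal H(\mathcal O)$ occur. So the fibre is a finite union of injective images of open subsets of $Q\times M/\varpi^m\mathfrak g_0$. It therefore has pure dimension
$$[\mathfrak h_0:\varpi^m\mathfrak h_1]+(m-l)\dim G+d(\gamma). \tag{7}$$

**Step 5: the count.** The dimension of $P$ at $(1,0)$ is
$$\dim_oX+m\dim G+[L:\varpi^m\mathfrak h_1].$$
Since $\pi$ is open, (F3) says that this is the sum of (5) and (7). Cancelling terms gives
$$\dim_oX=\langle2\rho,\lambda\rangle+d(\gamma)+\big([\mathfrak h_0:L]-nr\big)+\varepsilon_n(\gamma,\lambda).$$
Finally $[\mathfrak h_0:L]-nr=-[\mathcal O^r:A\mathfrak h_0]$, and Lemma 4 gives the result. ∎

## 6. The excess vanishes

For $g\in G(F)$ and $0\ne z\in\varpi\mathcal O$, let $g(z)$ denote the result of substituting $z$ for $\varpi$.

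**Proposition 6.** *For $\gamma\in\Omega^\lambda$ and all integers $n,e\ge1$,*
$$\varepsilon_n(\gamma,\lambda)\le\varepsilon_n(\gamma(\varpi^e),e\lambda).$$

*Proof.* The operator $z^{-m_i}\lambda(z)$ on $V_i$ is polynomial in $z$. So
$$f(g,z)=\big(z^{-m_i}\chi_i(g\,\lambda(z))\big)_{1\le i\le r}$$
defines a $k$-morphism $G\times\mathbb A^1\to\mathbb A^r$. For $\kappa\in K$ and $z\in\mathcal O$, let $\Delta(\kappa,z)$ be the dimension at $\kappa$ of the fibre through $\kappa$ of
$$f(\cdot,z):G(\mathcal O_n)\to\mathcal O_n^r .$$

For $a\ge1$ and $\kappa_1,\kappa_2\in K$ we have $\chi^{a\lambda}(\kappa_1\varpi^{a\lambda}\kappa_2)=f(\kappa_2\kappa_1,\varpi^a)$. For large $m$, consider the maps
$$\Omega^{a\lambda}/K_n\longleftarrow G(\mathcal O_m)^2\longrightarrow G(\mathcal O_n)$$
that send $(\kappa_1,\kappa_2)$ to $\kappa_1\varpi^{a\lambda}\kappa_2$ and to $\kappa_2\kappa_1$. They are orbit maps, hence flat, so pulling back preserves codimension at a point. Corresponding fibres of $\chi^{a\lambda}$ and $f(\cdot,\varpi^a)$ modulo $\varpi^n$ have the same preimage. Therefore
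$$\varepsilon_n(\kappa_1\varpi^{a\lambda}\kappa_2,\,a\lambda)=\Delta(\kappa_2\kappa_1,\varpi^a)-n(\dim G-r). \tag{8}$$

Write $\gamma=\kappa_1\varpi^\lambda\kappa_2$, and put $\kappa=\kappa_2\kappa_1$ and $z_s=s\varpi+(1-s)\varpi^e$ for $s\in k$. For $s\ne0$, the substitution $\varpi\mapsto z_s$ is a $k$-algebra automorphism of $\mathcal O_n$. Since $f$ is defined over $k$, it follows that
$$\Delta(\kappa(z_s),z_s)=\Delta(\kappa,\varpi)\qquad(s\ne0).$$
Apply the semicontinuity in (F3) to the morphism
$$\mathbb A^1\times G(\mathcal O_n)\to\mathbb A^1\times\mathcal O_n^r,\qquad(s,g)\mapsto(s,f(g,z_s)),$$
along the curve $s\mapsto(s,\kappa(z_s))$. At $s=0$ it gives $\Delta(\kappa,\varpi)\le\Delta(\kappa(\varpi^e),\varpi^e)$. By (8), with $a=1$ and $a=e$, this is the assertion. ∎

**Proof of Theorem 1.** Local finiteness of type is Lemma 2(a). To find the dimension at a closed point $gK$, replace $\gamma$ by $g^{-1}\gamma g$, which moves the point to $o$. Since the excess is nonnegative, Proposition 5 shows that $X_\gamma^{\le\lambda}$ has dimension at least $\delta(\gamma,\lambda)$ at every closed point.

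Suppose the point lies in $X_\gamma^\lambda$, so that now $\gamma\in\Omega^\lambda$. Choose $e$ such that $H$ splits over $k((\varpi^{1/e}))$. Then $\gamma(\varpi^e)\in\Omega^{e\lambda}$ is regular semisimple, and its centralizer is split over $F$. Lemma 3 and Proposition 5 give $\varepsilon_n(\gamma(\varpi^e),e\lambda)\le0$ for large $n$. By Proposition 6, $\varepsilon_n(\gamma,\lambda)=0$ for large $n$. So $X_\gamma^\lambda$ has dimension exactly $\delta(\gamma,\lambda)$ at every closed point.

This holds for every dominant coweight. The complement of $X_\gamma^\lambda$ in $X_\gamma^{\le\lambda}$ is the finite union of the $X_\gamma^\mu$ with $\mu<\lambda$, and each of these is empty or has dimension $\delta(\gamma,\mu)<\delta(\gamma,\lambda)$. Hence $\dim X_\gamma^{\le\lambda}\le\delta(\gamma,\lambda)$. Together with the lower bound at every closed point, this proves the theorem. ∎

The proof also shows that $X_\gamma^\lambda$ is dense in $X_\gamma^{\le\lambda}$. In particular, one is nonempty exactly when the other is.

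Chi's count of components in the split case follows as well. Let $m_{\lambda\mu}$ be the multiplicity of the weight $\mu$ in the irreducible representation of highest weight $\lambda$ of the complex dual group. By the geometric Satake correspondence [MV, Zhu], it is the number of irreducible components of $S_\mu\cap\mathrm{Gr}^{\le\lambda}$.

**Corollary 7** ([Chi, Theorem 1.2.2]). *Let $G$ be as in Theorem 1 and let $\gamma\in\varpi^\mu T(\mathcal O)$ be regular semisimple. Then $T(F)$ has exactly $m_{\lambda\mu}$ orbits on the set of irreducible components of $X_\gamma^\lambda$.*

*Proof.* By density we may count components of $X$. By equidimensionality, they are the closures of the top-dimensional components of the strata $\varpi^\nu X_0$. The connected group $T(\mathcal O)$ preserves each of them. So the orbits correspond to the top-dimensional components of $X_0$. The maps $p$ and $q$ of Lemma 3 are surjective with irreducible fibres of constant dimension, so they induce bijections on top-dimensional components. ∎
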